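\documentclass[10pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\intercal}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Posterior Model Selection Consistency in Causal Instrumental Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian model averaging over instruments is meant to let the data decide which candidates are valid. For the gIVBMA procedure, the existing consistency theorem concerns conditional Bayes factors, with the confounding parameters held at their true values. We determine when the joint posterior itself concentrates on the true model. Under the benchmark, hyper-$g/n$ and related priors, we find the exact order of the posterior odds of all models that fit, and a necessary and sufficient condition for consistency at every parameter value. Any number of treatments is allowed, and each variable may be Gaussian, Poisson or Beta. Gaussian treatments require a plurality rule together with overidentification, whereas Poisson and Beta treatments require no valid instrument. For the Gaussian model we also find the exact range of deterministic $g$ that gives consistency. Its lower boundary for the outcome equation is $n/\log n$. If $g$ diverges more slowly, the conditional Bayes factors are consistent, but the posterior of the treatment effect collapses to zero whatever the truth.
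\end{abstract}

\section{Introduction}

An instrumental variable (IV) analysis depends on which variables are excluded from the outcome equation, and this choice is rarely certain. The gIVBMA procedure of \citet{SS} treats it as model uncertainty. It places $g$-priors on the coefficients of an outcome and a treatment equation and averages over the variables entering each. Theorem 1 of that paper states that the conditional Bayes factors (CBFs) in favour of the true model diverge under weak conditions. For deterministic $g$, the only condition is $g\to\infty$.

Those CBFs are evaluated at the true residual covariance and the true coefficients of the other equation. Knowledge of the covariance removes the confounding problem, so their divergence does not show that the posterior probability of the true model tends to one. The latter property is the one that justifies data-driven instrument selection, and it is the conclusion that \citet{SS} draw from their theorem.

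This paper proves that conclusion where it is true and describes where it fails. Theorem~\ref{th:1} gives a necessary and sufficient condition, at every parameter value, under the benchmark and hyper-$g/n$ priors and for all three distributions used by \citet{SS}. It needs no compact parameter space and no rank condition on the first stage. Theorem~\ref{th:2} treats all deterministic sequences of $g$ in the Gaussian model. It replaces the condition $g\to\infty$ by sharp lower and upper growth conditions, which differ between the two equations.

Several lines of earlier work are related. The use of CBFs for IV models is due to \citet{KL}, and the latent Gaussian construction is taken from \citet{SZ}. Consistency of $g$-priors in a single regression was studied by \citet{FLS} and \citet{Liang}, who also showed that a null truth needs separate attention. The majority and plurality rules are due to \citet{Kang} and \citet{Guo}, and \citet{Mei} give their general form for several treatments. We claim no novelty for these identification conditions. The principle that BIC-type criteria maximise the number of correct overidentifying restrictions appears in \citet{Andrews} and, for Bayesian moment condition models, in \citet{Chib}. The closest posterior result we know is that of \citet{Goh}, for a quasi-posterior with one treatment and a model space restricted by the majority rule. Here the likelihood is exact and underidentified models compete as well.

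Our proof of Theorem~\ref{th:1} separates identified from unidentified parameters, as \citet{Gustafson} does for model averaging. It then reads off marginal likelihoods from the prior mass of small neighbourhoods, an idea central to \citet{Watanabe}. The result for non-Gaussian treatments is an instance of identification by functional form, familiar from \citet{Heckman}.

Sections~\ref{sec:model} and~\ref{sec:prior} set out the model and the prior. Section~\ref{sec:cons} states the results, Section~\ref{sec:example} applies them to a simulation design of \citet{SS}, and Section~\ref{sec:concl} concludes. The proofs are in the supplementary sections.

\section{The sampling model}\label{sec:model}

\subsection{Model specification}

We observe $n$ independent copies of $(y,X,Z)$. The row vector $X$ holds $l$ treatments and the row vector $Z$ holds $p$ candidate instruments, with $l$ and $p$ fixed. Put $W=(1,Z)$ and $\Lambda=[\Gamma\T:\Delta\T]\T$, where $\Delta$ is $p\times l$. The latent equations are
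\begin{equation}\label{eq:model}
Q=W\Lambda+H,\qquad q=\alpha+X\tau+Z\beta+Ha+e .
\end{equation}
Here $H\T\sim N(0,\Omega)$ is independent of $Z$, and $e\sim N(0,\sigma)$ is independent of $(Z,H,X)$. In the notation of \citet{SS}, $\Omega=\Sigma_{xx}$ is positive definite, $\sigma=\sigma_{y|x}>0$, and $a=\Sigma_{xx}^{-1}\Sigma_{yx}\T$ measures the confounding.

Given $(Q,Z)$, the treatments are independent, and each is of one of three types:
\begin{itemize}
\item \textbf{Gaussian:} $X_j=Q_j$.
\item \textbf{Poisson:} $X_j\sim\mathrm{Poisson}(\exp Q_j)$.
\item \textbf{Beta:} $X_j\sim\mathrm{Beta}\big(r_j\mu(Q_j),\,r_j\{1-\mu(Q_j)\}\big)$, where $\mu$ is the logistic function and $r_j>0$ is unknown.
\end{itemize}
The outcome $y$ arises from $q$ in one of the same three ways. Let $G$ and $N$ index the Gaussian and non-Gaussian treatments, let $r$ collect any dispersion parameters, and let $\theta$ collect all parameters. We assume that $\E(W\T W)$ is finite and positive definite. If some treatment is Poisson, we also assume that the moment generating function of $Z$ is finite everywhere.

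A model is a pair $(L,M)$ of subsets of $\{1,\dots,p\}$. It sets $\beta_j=0$ for $j\notin L$ and sets the row $\Delta_j$ to zero for $j\notin M$. Stars denote true values, and $L^*$ and $M^*$ are the supports of $\beta^*$ and $\Delta^*$. We write $V$ for the complement of $L$, so that $V$ lists the variables that $L$ declares valid.

\subsection{Identification}

Let $\Lambda_G$ consist of the columns of $\Lambda$ in $G$, and define
\[
\eta=(\alpha,\beta\T)\T+\Lambda_G\tau_G,\qquad b_G=a_G+\tau_G,\qquad b_N=a_N .
\]
Then $q=W\eta+X_N\tau_N+Hb+e$. The law $P_\phi$ of an observation therefore depends on $\theta$ only through the reduced form
\[
\phi=(\eta,\tau_N,b,\Lambda,\sigma,\Omega,r).
\]
Let $D$ be the $p\times|G|$ matrix of Gaussian columns of $\Delta^*$, and let $D_V$ consist of its rows in $V$. Put
\[
T(L)=\{\tau_G: D_V\tau_G=\eta^*_V\},\qquad d(L)=\rank D_V,\qquad k(L)=1+|N|+|L|+d(L).
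\]
We call $L$ \emph{compatible} if $T(L)$ is nonempty, and $(L,M)$ compatible if in addition $M\supseteq M^*$. These are the models that can reproduce $\phi^*$. If $G$ is empty, $L$ is compatible exactly when $L\supseteq L^*$. Two conditions will matter:
\begin{itemize}
\item[(P)] \textbf{Plurality:} every compatible $L\ne L^*$ has $|L|>|L^*|$.
\item[(O)] \textbf{Overidentification:} $d(L^*\cup\{j\})=d(L^*)$ for every $j\notin L^*$.
\end{itemize}
When $D$ has full column rank, (P) is the generalised plurality rule of \citet{Mei} for the Gaussian treatments. For one Gaussian treatment with $D\neq0$, it says that the valid relevant instruments outnumber every group of invalid ones sharing a ratio $\beta_j^*/D_j$. Condition (O) then adds that there are at least two valid relevant instruments. Both conditions hold automatically if $G$ is empty.

\begin{lemma}\label{lem:comb}
Under (P), $d(L^*)=\rank D$ and $L^*$ minimises $k$ over the compatible outcome models. It is the only minimiser if and only if (P) and (O) hold.
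\end{lemma}
\begin{proof}
See supplementary Section~\ref{sec:comb}.
\end{proof}

\section{Prior Specification}\label{sec:prior}

Stack the observations, and let $U_L=[\iota:X:Z_L]$, $W_M=[\iota:Z_M]$ and $\rho_L=(\alpha,\tau\T,\beta_L\T)\T$, where $\iota$ is a column of ones. The coefficient priors of gIVBMA are the normal and matrix normal distributions
\[
\rho_L\sim N\big(0,g_L\sigma(U_L\T U_L)^{-1}\big),\qquad
\Lambda_M\sim MN\big(0,g_M(W_M\T W_M)^{-1},\Omega\big).
\]
The subscripts of $g_L$ and $g_M$ only label the equation.

We give $(\sigma,\Omega)$ a proper, continuous and positive density $\varpi$. Given $(\sigma,\Omega)$, the vector $a$ is $N(0,\sigma I)$ or $N(0,\omega_aI)$ with $\omega_a>0$ fixed. This covers the inverse Wishart and Cholesky-based priors of \citet{SS}, with or without their hyperprior on the degrees of freedom. Independently, $r$ has a proper, continuous and positive density. Every model has a fixed positive prior probability.

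If random, $g_L$ and $g_M$ are independent of each other and of the remaining prior. We call the law of $g$ \emph{regular} if $\gamma=g/n$ is bounded in probability and there is a sequence $u_n\geq n^{-K}$, for some $K$, such that
\begin{equation}\label{eq:regular}
\E\big(\gamma^{-k/2}e^{-c/\gamma}\big)\asymp u_n\qquad\text{for every integer }k\ge1\text{ and every }c>0 .
\end{equation}
This holds with $u_n=1$ for deterministic $g\asymp n$, and so for the benchmark (BRIC) prior. It also holds with $u_n=1$ whenever the law of $g/n$ is free of $n$, as for the hyper-$g/n$ and Zellner--Siow priors. The hyper-$g$ density, proportional to $(1+g)^{-a_0/2}$ with $a_0>2$, is regular with $u_n=n^{1-a_0/2}$.

\section{Model selection consistency of gIVBMA}\label{sec:cons}

Let $m(L,M)$ be the likelihood of the observed data integrated over \emph{all} parameters. We say that gIVBMA is \emph{consistent at} $\theta^*$ if the posterior probability of $(L^*,M^*)$ tends to one in probability. We write $A_n\asymp_P B_n$ if both $A_n/B_n$ and $B_n/A_n$ are $O_P(1)$.

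\subsection{Regular priors}

Define
\[
w_L(k)=\begin{cases}n^{-k/2}&\text{if }(\eta^*,\tau_N^*)\ne0,\\ \E(1+g_L)^{-k/2}&\text{otherwise,}\end{cases}
\qquad
w_M(k)=\begin{cases}n^{-k/2}&\text{if }\Lambda^*\ne0,\\ \E(1+g_M)^{-k/2}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{th:1}
Let the laws of $g_L$ and $g_M$ be regular. For any combination of Gaussian, Poisson and Beta variables and any $\theta^*$, the following statements hold.
\begin{enumerate}
\item[(a)] For every compatible $(L,M)$,
\[
\frac{m(L,M)}{m(L^*,M^*)}\asymp_P\frac{w_L(k(L))}{w_L(k(L^*))}\cdot\frac{w_M(l+l|M|)}{w_M(l+l|M^*|)} .
\]
For every other model, the ratio on the left is $O_P(n^{-K})$ for all $K$.
\item[(b)] gIVBMA is consistent at $\theta^*$ if and only if all of the following hold:
\begin{itemize}
\item (P) and (O);
\item if $(\eta^*,\tau_N^*)=0$, then $w_L(k^*+1)/w_L(k^*)\to0$, where $k^*=1+|N|+\rank D$;
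\item if $\Lambda^*=0$, then $w_M(2l)/w_M(l)\to0$.
\end{itemize}
\item[(c)] If these conditions hold and $\rank D=|G|$, then the posterior probability of $\{|\tau-\tau^*|>s_n/\sqrt n\}$ tends to zero in probability for every $s_n\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
See supplementary Sections~\ref{sec:regular} and~\ref{sec:proof1}.
\end{proof}

Under BRIC the last two conditions in (b) are automatic, so consistency is equivalent to (P) and (O). In particular, a just-identified Gaussian model is not selected consistently. Declaring one of its instruments invalid raises $|L|$ by one and lowers $d(L)$ by one, which leaves the order of the marginal likelihood unchanged.

Under the hyper-$g/n$ prior, $\E(1+g)^{-k/2}$ has order $n^{-1/2}$ for $k=1$, order $n^{-1}\log n$ for $k=2$, and order $n^{-1}$ for $k\ge3$. This prior therefore fails in exactly two further cases: when $(\eta^*,\tau_N^*)=0$ and $|N|+\rank D\ge2$, and when $\Lambda^*=0$ and $l\ge3$. The hyper-$g$ prior is consistent exactly when (P) and (O) hold, $(\eta^*,\tau_N^*)\neq0$ and $\Lambda^*\ne0$.

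If every treatment is Poisson or Beta, BRIC is consistent at every $\theta^*$, and $\tau$ is learned at rate $n^{-1/2}$ even if no instrument is valid. The reason is that the model regards the variation of $X$ given $Q$ as unconfounded. This conclusion rests on that distributional assumption.

\subsection{Arbitrary fixed $g$}

Now let all variables be Gaussian, and let $g_L$ and $g_M$ be any positive deterministic sequences. With $\log^+=\max(\log,0)$, consider the conditions
\begin{itemize}
\item[(G1)] $g_L\log n/n\to\infty$;
\item[(G2)] $g_M\to\infty$ and $\log g_M=o(n)$;
\item[(G3)] $\log^+ g_L=o(\sqrt n)$ if $l\ge2$, and $\log^+(g_L/g_M)=o(\sqrt n)$ if $l=1$.
\end{itemize}

\begin{theorem}\label{th:2}
In the Gaussian model, fix $l\geq1$, $p\ge3$ and the law of $Z$.
\begin{enumerate}
\item[(a)] gIVBMA is consistent at every $\theta^*$ satisfying (P) and (O) if and only if (G1), (G2) and (G3) hold.
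\item[(b)] It is consistent at every $\theta^*$ satisfying (P) if and only if $g_L/n\to\infty$, (G2) and (G3) hold. In that case it is consistent at no other $\theta^*$.
\item[(c)] If $g_L\to\infty$, $g_L\log n/n\to0$ and (G2) holds, then for every $\theta^*$ and every $\varepsilon>0$ the posterior probability of $\{|\tau|>\varepsilon\}$ tends to zero in probability.
\end{enumerate}
\end{theorem}
\begin{proof}
See supplementary Section~\ref{sec:proof2}. The restriction $p\ge3$ is used only for necessity.
\end{proof}

The threshold in (G1) comes from the following expansion. For compatible $L$, let
\[
\lambda(L)=\min_{\tau\in T(L)}\tau\T\Omega^*\tau/\sigma^*,
\]
the size of the smallest treatment effect with which $L$ can explain the data.

\begin{proposition}\label{prop}
In the Gaussian model, let $g_L,g_M\to\infty$. For every compatible $(L,M)$,
\begin{align*}
2\log\frac{m(L^*,M^*)}{m(L,M)}={}&(|L|-|L^*|)\log g_L+\{d(L)-d(L^*)\}\log n+l(|M|-|M^*|)\log g_M\\
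&+\frac{n}{g_L}\{\lambda(L)-\lambda(L^*)\}+\mathcal R_n,
\end{align*}
where $|\mathcal R_n|\le\varepsilon n/g_L+O_P(1)$ for every $\varepsilon>0$. If $L=L^*$ and $g_L\ge\sqrt n$, then $\mathcal R_n=O_P(1)$.
\end{proposition}
\begin{proof}
See supplementary Section~\ref{sec:gauss}.
\end{proof}

The model that declares every instrument invalid always has $\lambda=0$. Once $n/g_L$ dominates $\log n$, the prior's preference for a small effect outweighs the dimension penalty. For example, $g_L=g_M=\sqrt n$ satisfies the conditions of \citet{SS}, but by Theorem~\ref{th:2}(c) it estimates every treatment effect as zero in the limit.

Condition (G3) has a different origin. An incompatible model with a rank-deficient first stage can imitate the truth by combining a first-stage perturbation of order $n^{-1/4}$ with an effect of order $n^{1/4}$. This costs only order $\sqrt n$ in log marginal likelihood.

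\section{Invalid instruments}\label{sec:example}

Section 6.1 of \citet{SS} simulates a Gaussian model with $l=1$, $p=10$, $\tau^*=0.1$, $\Omega^*=1$ and $\sigma^*=3/4$. All first-stage coefficients equal a constant $c$, and their first-stage $R^2$ of about $0.2$ corresponds to $c\approx0.158$. In one scenario $\beta_j^*=1$ for $j\le6$ and $\beta_j^*=0$ otherwise.

Replace $(\tau^*,a^*,\beta^*_j)$ by $(\tau^*+1/c,\,a^*-1/c,\,\beta_j^*-1)$ and adjust the intercept. The law of the data is unchanged, and the new parameter satisfies (P) and (O). By Theorem~\ref{th:1}, under both BRIC and hyper-$g/n$ the posterior concentrates on $L=\{7,\dots,10\}$. It thus selects precisely the six invalid instruments, and $\tau$ concentrates at $0.1+1/c\approx6.4$.

The good performance reported at $n\le500$ has a plausible explanation, which we offer as a heuristic. The odds in favour of the wrong model grow only like $n$. Against this, the exponent of the BRIC prior alone penalises the larger effect by about $(6.4^2-0.1^2)/(2\sigma^*)\approx27$.

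\section{Conclusion}\label{sec:concl}

Divergence of conditional Bayes factors does not determine whether gIVBMA selects the true model. With Gaussian treatments the posterior is subject to the plurality rule, and under the usual priors it also needs overidentification. With Poisson or Beta treatments neither is needed. Among the standard priors, BRIC avoids the null cases in which the hyper-$g/n$ prior fails.

Our results are pointwise in $\theta^*$, keep $p$ fixed, and concern the exact posterior rather than a particular sampler. We have not classified hyperprior sequences that are not regular. In the non-Gaussian case, we have not treated other sampling families or deterministic $g$ of an order other than $n$.

\begin{thebibliography}{99}
\bibitem[Andrews(1999)]{Andrews} Andrews, D. W. K. (1999). Consistent moment selection procedures for generalized method of moments estimation. \emph{Econometrica}, 67, 543--563.
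\bibitem[Bickel et~al.(1993)]{BKRW} Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press.
\bibitem[Chib et~al.(2018)]{Chib} Chib, S., Shin, M. and Simoni, A. (2018). Bayesian estimation and comparison of moment condition models. \emph{J. Amer. Statist. Assoc.}, 113, 1656--1668.
\bibitem[Fern\'andez et~al.(2001)]{FLS} Fern\'andez, C., Ley, E. and Steel, M. F. J. (2001). Benchmark priors for Bayesian model averaging. \emph{J. Econometrics}, 100, 381--427.
\bibitem[Goh and Yu(2020)]{Goh} Goh, G. and Yu, J. (2020). Bayesian causal inference with some invalid instrumental variables. arXiv:2006.07663.
\bibitem[Guo et~al.(2018)]{Guo} Guo, Z., Kang, H., Cai, T. T. and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{J. R. Stat. Soc. B}, 80, 793--815.
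\bibitem[Gustafson(2020)]{Gustafson} Gustafson, P. (2020). Parameter restrictions for the sake of identification: is there utility in asserting that perhaps a restriction holds? arXiv:2009.11993.
\bibitem[Heckman(1979)]{Heckman} Heckman, J. J. (1979). Sample selection bias as a specification error. \emph{Econometrica}, 47, 153--161.
\bibitem[Kang et~al.(2016)]{Kang} Kang, H., Zhang, A., Cai, T. T. and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{J. Amer. Statist. Assoc.}, 111, 132--144.
\bibitem[Karl and Lenkoski(2012)]{KL} Karl, A. and Lenkoski, A. (2012). Instrumental variable Bayesian model averaging via conditional Bayes factors. arXiv:1202.5846.
\bibitem[Liang et~al.(2008)]{Liang} Liang, F., Paulo, R., Molina, G., Clyde, M. A. and Berger, J. O. (2008). Mixtures of $g$ priors for Bayesian variable selection. \emph{J. Amer. Statist. Assoc.}, 103, 410--423.
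\bibitem[Mei et~al.(2026)]{Mei} Mei, Z., Fan, Q. and Guo, Z. (2026). Identification and robust inference for multiple treatments with possibly invalid instruments. arXiv:2607.21481.
\bibitem[Steel and Zens(2024)]{SZ} Steel, M. F. J. and Zens, G. (2024). Model uncertainty in latent Gaussian models with univariate link function. arXiv:2406.17318.
\bibitem[Steiner and Steel(2025)]{SS} Steiner, G. and Steel, M. (2025). Bayesian model averaging in causal instrumental variable models. arXiv:2504.13520.
\bibitem[van der Vaart(1998)]{vdV} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Watanabe(2009)]{Watanabe} Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
\end{thebibliography}

\appendix
\renewcommand{\thesection}{S.\arabic{section}}

\section{Notation}

The letters $c$, $C$ and $K$ denote positive constants that do not depend on $n$ and may change between occurrences. Euclidean norms are written $|\cdot|$ in fixed dimension and $\|\cdot\|$ in $\mathbb R^n$. Inequalities involving the data hold with probability tending to one under $\theta^*$. Auxiliary symbols are local to the proof of each theorem.

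\section{Derivations and Proofs}

\subsection{Proof of Lemma~\ref{lem:comb}}\label{sec:comb}

Suppose that $L$ is compatible and that, for some $j\in L$, the row $D_j$ is outside the row span of $D_V$. Adding the $j$-th equation to the system defining $T(L)$ keeps it solvable. Hence $L\setminus\{j\}$ is compatible and has the same value of $k$. Repeating this gives a compatible $\tilde L\subseteq L$ with $k(\tilde L)=k(L)$ and $d(\tilde L)=\rank D$.

Under (P), no index can be removed from $L^*$, so $d(L^*)=\rank D$. Therefore $k(L)-k(L^*)=|\tilde L|-|L^*|\ge0$. If equality holds for some $L\ne L^*$, then $\tilde L=L^*$, and the last index removed violates (O).

Conversely, let $L^*$ be the only minimiser. Again no index can be removed from it, so $d(L^*)=\rank D$. Every compatible $L\neq L^*$ then has $|L|-|L^*|>d(L^*)-d(L)\ge0$. This is (P), and the choice $L=L^*\cup\{j\}$ gives (O). \qed

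\subsection{Regularity of the reduced form}\label{sec:regular}

\begin{lemma}\label{lem:reg}
The family $P_\phi$ is differentiable in quadratic mean at $\phi^*$, with nonsingular Fisher information. For every $\varepsilon>0$, there are uniformly consistent tests of $\phi^*$ against $\{|\phi-\phi^*|\ge\varepsilon\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: mixtures.} Call a law on $\mathbb R$ \emph{smooth} if it has a positive real-analytic density that tends to zero at $\pm\infty$. For a Beta variable $x$ with latent value $q$, put $t=\operatorname{logit}x$ and $u=r\mu(q)$. The density of $t$ is $(1+e^t)^{-r}e^{ut}/\mathrm B(u,r-u)$. Mixing over $q$ with a finite signed measure $F$ gives
\begin{equation}\label{eq:beta}
(1+e^t)^{-r}E(t),\qquad E(t)=\int_0^re^{ut}\,\nu(du),
\end{equation}
where $\nu$ is the image of $F$ weighted by the bounded function $1/\mathrm B(u,r-u)$. The function $E$ is entire. We record three facts.

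(F1) \emph{For fixed $r$, the mixture determines $F$.} In the Beta case this is uniqueness of the Laplace transform in \eqref{eq:beta}. In the Poisson case, the generating function of the mixture gives $\int\exp(-se^q)F(dq)$ for $0\le s\le1$, which determines $F$. Arguing one coordinate at a time extends this to products of kernels of our three types.

(F2) \emph{The $r$-derivative of a Beta mixture with a probability mixing law is not of the form \eqref{eq:beta}.} Indeed, the derivative is $(1+e^t)^{-r}\{E_1(t)-E(t)\log(1+e^t)\}$ with $E_1$ entire and $E\not\equiv0$. If it had the form \eqref{eq:beta}, then $\log(1+e^t)$ would extend meromorphically to $\mathbb C$. This is impossible, since its derivative has a nonzero residue at $i\pi$.

(F3) \emph{Let $F$ be smooth. Then $\E e^t=\infty$ under the Beta mixture $(F,r)$. If this mixture equals $(\bar F,\bar r)$, where $\bar F$ is smooth or a point mass, then $\bar r=r$.} The first claim holds because $\E(e^t\mid q)=\infty$ when $r\{1-\mu(q)\}\le1$. For the second, $\bar E(t)=(1+e^t)^{\bar r-r}E(t)$. Expanding the power for $t<0$ and inverting the Laplace transform gives
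\[
\bar\nu=\sum_{j\ge0}\binom{\bar r-r}{j}\nu(\cdot-j).
\]
So $\bar\nu=\nu$ on $(0,1)$, and $\bar F$ is not a point mass. Both laws are then smooth, and by symmetry it suffices to exclude $r<\bar r$. In that case the densities of $\nu$ and $\bar\nu$ agree on $(0,r)$ by analyticity. As $u\uparrow r$, the first tends to zero and the second has a positive limit, a contradiction.

\textbf{Step 2: the law of $q$ given $(X,Z)$.} Given $(X,Z)$, the density of $Q_N$ is proportional to a Gaussian density times Poisson and Beta likelihoods. Each likelihood extends to a bounded holomorphic function on $|\operatorname{Im}Q_j|<1$. The density is therefore positive on the real space and holomorphic with Gaussian decay on a tube around it. A linear change of variables followed by integration shows that every nonzero linear combination of $Q_N$ and $e$ has a smooth law with all exponential moments. Thus the law of $q$ given $(X,Z)$ is smooth and has all exponential moments. If $\sigma=0$ is allowed, the same holds unless the law is a point mass.

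\textbf{Step 3: the components of $W$, $X_N$ and $\E(H\mid X,Z)$ are linearly independent.} The components of $(W,X)$ are linearly independent and $H_G=X_G-W\Lambda_G$. It therefore suffices to show that $v=0$ whenever $\E(Q_N\mid X,Z)v$ is affine in $(X,Z)$. Condition throughout on $(Z,X_G)$. Then $Q_N$ is Gaussian with a nonsingular covariance $\Omega'$, and
\[
\E(Q_N\mid X_N)v=f_0+X_Nf
\]
for a scalar $f_0$ and a vector $f$. By Jensen's inequality, the left side has all exponential moments.

Let $j$ be a Poisson coordinate. Restrict $Q_j$ to $[\log x,\log x+1/x]$ and the other coordinates to $[0,1]$. This shows that, for large integers $x$, the event that $X_j=x$ and all other Poisson coordinates vanish has probability at least $\exp(-C\log^2x)$. Hence $f_j=0$, and the right side is bounded.

It follows that, for every $j\in N$,
\[
\E(Q_Nv\mid X_j)=\text{constant}+\frac{(\Omega'v)_j}{\Omega'_{jj}}\,\E(Q_j\mid X_j)
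\]
is bounded. The law of $Q_j$ given $X_j=x$ is a fixed law of full support, tilted by $\exp(xQ_j)$ or by $\exp\{r_j\mu(Q_j)\operatorname{logit}x\}$. As $x$ approaches the top of its range, this law increases stochastically and its mass escapes to $+\infty$. So $\E(Q_j\mid X_j)$ is unbounded. We conclude that $\Omega'v=0$, and hence $v=0$.

\textbf{Step 4: the information.} The joint density of the observed and latent variables is positive and continuously differentiable in $\phi$. Its Fisher information is finite and continuous. For the Gaussian factors this follows from the moment assumptions on $Z$. For a Beta factor, the information for $r$ given the latent value is $\mu^2\psi'(r\mu)+(1-\mu)^2\psi'(r-r\mu)-\psi'(r)$, with $\psi'$ the trigamma function. This is bounded in $\mu$, locally uniformly in $r$. These properties imply differentiability in quadratic mean \citep[Lemma 7.6]{vdV}. That property passes to the observed data, whose score is the conditional expectation of the complete score \citep[Proposition A.5.5]{BKRW}.

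Suppose that the observed score vanishes in a direction $\dot\phi$. Then the directional derivative of the density of $X$ given $Z$ vanishes. Applying (F2) to each Beta margin gives $\dot r_j=0$. By (F1), the derivative of the density of $Q$ given $Z$ vanishes, so $\dot\Lambda=0$ and $\dot\Omega=0$. Next apply (F2) and (F1) to $y$ given $(X,Z)$. Any outcome dispersion has derivative zero, and so does the density of $q$ given $(X,Z)$. Its mean gives
\[
W\dot\eta+X_N\dot\tau_N+\E(H\mid X,Z)\dot b=0,
\]
so $(\dot\eta,\dot\tau_N,\dot b)=0$ by Step 3. Its variance then gives $\dot\sigma=0$. The information is thus nonsingular.

\textbf{Step 5: the tests.} We show that weak convergence $P_{\phi_i}\to P_{\phi^*}$ implies $\phi_i\to\phi^*$. It then follows that finitely many bounded continuous functions separate $P_{\phi^*}$ uniformly from $\{P_\phi:|\phi-\phi^*|\ge\varepsilon\}$, and their sample means provide the tests. We pass to subsequences freely, and may assume that each dispersion converges in $[0,\infty]$.

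Let $O=\{1\}$ for a Poisson variable and $O=(1/3,2/3)$ otherwise. The probability of $O$ tends to zero as the latent value tends to $\pm\infty$, uniformly in the dispersion. For a Beta variable it also tends to zero as the dispersion tends to zero, uniformly in the latent value. By the portmanteau theorem, $P_{\phi_i}(Z\in A,X_j\in O)$ cannot tend to zero for an open set $A$ of positive probability. So $r_j\not\to0$.

Write $Q_j=W\Lambda_{\cdot j}+\Omega_{jj}^{1/2}\xi$ with $\xi$ standard normal. If these coefficients were unbounded, we could divide by their norm and pass to a nonzero limiting linear form. That form is almost surely nonzero on $\{Z\in A\}$ for some $A$ as above. Then $|Q_j|\to\infty$ in probability on this event, which has just been excluded.

So $(\Lambda,\Omega)$ converges, possibly with a singular limit for $\Omega$. The corresponding law of $X$ given $Z$ must be the true one. If $r_j\to\infty$, the limiting $\operatorname{logit}X_j$ is conditionally Gaussian or constant, contrary to the first part of (F3). The second part of (F3) gives $r_j\to r_j^*$, and (F1) gives $(\Lambda,\Omega)\to(\Lambda^*,\Omega^*)$. By Scheff\'e's lemma, the law of $(Z,Q,X)$ converges in total variation.

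Now repeat the argument for $y$, conditioning on $(X,Z)$ and writing $q=W\eta+X_N\tau_N+Hb+\sigma^{1/2}\xi$. A nonzero limiting form is almost surely nonzero if it involves $H_N$ or $\xi$. Otherwise it is a nonzero affine function of $(X,Z)$. So the coefficients are bounded, and any outcome dispersion stays away from zero. By Step 2, (F3) and (F1), the limiting dispersion and the limiting law of $q$ given $(X,Z)$ are the true ones. By Step 3, the conditional mean determines $(\eta,\tau_N,b)$, and the conditional variance then determines $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}\label{sec:proof1}

Let $\ell_n(\phi)$ be the likelihood ratio of $\phi$ against $\phi^*$, and let $\mathcal B(s)=\{|\phi-\phi^*|\le s/\sqrt n\}$.

\begin{lemma}\label{lem:mass}
Let $\Pi_n$ be nonrandom priors for $\phi$, and let $w_n\ge n^{-K}$.
\begin{enumerate}
\item[(i)] If $\Pi_n(\mathcal B(1))\ge cw_n$, then $w_n/\int\ell_n\,d\Pi_n=O_P(1)$.
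\item[(ii)] Suppose that, for some $\varepsilon>0$, $\Pi_n(\mathcal B(s))\le Cs^Kw_n$ for $1\le s\le\varepsilon\sqrt n$. Then $\int\ell_n\,d\Pi_n=O_P(w_n)$, and the integral outside $\mathcal B(s_n)$ is $o_P(w_n)$ whenever $s_n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiability in quadratic mean implies local asymptotic normality \citep[Theorem 7.2]{vdV}. So $\log\ell_n(\phi_n)=O_P(1)$ for every sequence $\phi_n\in\mathcal B(1)$. Given $\varepsilon>0$, there is thus $c'>0$ such that, for large $n$, $\Pr\{\ell_n(\phi)<c'\}\le\varepsilon$ throughout $\mathcal B(1)$. By Fubini's theorem and Markov's inequality, with probability at least $1-2\varepsilon$ we have $\ell_n\ge c'$ on at least half of the prior mass of $\mathcal B(1)$.

(ii) We use Lemma 10.3 of \citet{vdV}. Under the conclusions of Lemma~\ref{lem:reg}, it provides, for each $s_n\to\infty$, tests whose size tends to zero and whose type II error at $\phi\notin\mathcal B(s_n)$ is at most $\exp\{-cn\min(|\phi-\phi^*|^2,1)\}$. We may assume $s_n=o(\sqrt n)$. On acceptance, the integral outside $\mathcal B(s_n)$ has expectation at most
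\[
Cw_n\sum_{j\ge s_n-1}(j+1)^Ke^{-cj^2}+e^{-cn}=o(w_n).
\]
The integral inside has expectation at most $Cs_n^Kw_n$. The total is therefore $O_P(s_n^Kw_n)$ for arbitrarily slowly diverging $s_n$, and hence is $O_P(w_n)$.
\end{proof}

\textbf{Removing the data from the prior.} The matrices $U_L\T U_L/n$ and $W_M\T W_M/n$ have positive definite limits. Put $\gamma_L=g_L/n$ and $\gamma_M=g_M/n$. With probability tending to one, the prior in model $(L,M)$ lies between constant multiples of two nonrandom priors $\Pi_n^-$ and $\Pi_n^+$. These replace the coefficient priors by $N(0,C^{\pm1}\gamma_L\sigma I)$ and $MN(0,C^{\pm1}\gamma_MI,\Omega)$. We apply Lemma~\ref{lem:mass} to the laws they induce on $\phi$. Near $\phi^*$, the same comparison lets us replace $\sigma$ and $\Omega$ in these covariances by constant multiples of the identity.

\textbf{Scale mixtures near an affine subspace.} Let $g=n\gamma$ have a regular law, let $\xi\mid\gamma\sim N(0,c\gamma I)$, and let $\mathcal A$ be a fixed affine subspace of codimension $k\ge1$. Put $\tilde w(k)=u_nn^{-k/2}$ if $0\notin\mathcal A$, and $\tilde w(k)=\E(1+g)^{-k/2}$ if $0\in\mathcal A$. In both cases $\tilde w(k)\ge n^{-K}$. We claim that, for all $s\ge1$, each fixed $\varepsilon>0$ and some fixed $C_0$,
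\begin{equation}\label{eq:small}
\Pr\{\dist(\xi,\mathcal A)\le s/\sqrt n\}\le Cs^K\tilde w(k),\qquad
\Pr\{\dist(\xi,\mathcal A)\le\varepsilon/\sqrt n,\ |\xi|\le C_0\}\ge c\,\tilde w(k).
\end{equation}

Suppose first that $0\notin\mathcal A$. By \eqref{eq:regular}, the densities of $\xi$ and of its component normal to $\mathcal A$ have order $u_n$ on compact sets avoiding the origin. This gives the lower bound, and also the upper bound when $s/\sqrt n\le\dist(0,\mathcal A)/2$. For larger $s$ the upper bound is trivial once $K$ is large.

If $0\in\mathcal A$, the first probability given $\gamma$ has order $\min(1,s/\sqrt g)^k$, which gives the upper bound. For the lower bound, choose $\gamma_0$ with $\Pr(\gamma\le\gamma_0)\ge1/2$. Given $\gamma\le\gamma_0$, the component of $\xi$ along $\mathcal A$ is independent of the normal component and has norm at most one with probability bounded below. Since $(1+g)^{-k/2}$ decreases in $g$, the event $\gamma\le\gamma_0$ carries at least half of its expectation. This proves \eqref{eq:small}.

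\textbf{Compatible models.} Write $\eta(\rho_L,\Lambda)$ for the reduced-form coefficient, and let
\[
\mathcal A_L=\{\rho_L:\eta(\rho_L,\Lambda^*)=\eta^*,\ \tau_N=\tau_N^*\}.
\]
This affine subspace of $\mathbb R^{1+l+|L|}$ is parametrised by $\tau_G\in T(L)$. Its dimension is $|G|-d(L)$, so its codimension is $k(L)$. It contains the origin exactly when $(\eta^*,\tau_N^*)=0$. Let $d_0$ be the dimension of $(\sigma,\Omega,r)$, and set
\[
w_n=n^{-(d_0+l)/2}\,\tilde w_L(k(L))\,\tilde w_M(l+l|M|),
\]
where $\tilde w_L$ refers to $g_L$ and $\mathcal A_L$, and $\tilde w_M$ refers to $g_M$ and the single point $\Lambda_M^*$.

For the lower bound, take $\rho_L$ bounded and within $\varepsilon/\sqrt n$ of $\mathcal A_L$. Take $(\Lambda,b,\sigma,\Omega,r)$ within $\varepsilon/\sqrt n$ of its true value. For small $\varepsilon$ this implies $\phi\in\mathcal B(1)$. Given $\rho_L$, the vector $b$ is a bounded translate of $a$, so its density near $b^*$ is bounded below. Hence \eqref{eq:small} gives $\Pi_n^-(\mathcal B(1))\ge cw_n$.

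For the upper bound, let $1\le s\le\varepsilon\sqrt n$, and split $\mathcal B(s)$ according to $j-1\le|\tau_G|<j$ for $j=1,2,\dots$. On the $j$-th piece,
\begin{equation}\label{eq:eta}
|\eta(\rho_L,\Lambda^*)-\eta^*|\le(1+|\tau_G|)s/\sqrt n,
\end{equation}
so $\dist(\rho_L,\mathcal A_L)\le Cjs/\sqrt n$. Given such a $\rho_L$, the constraint on $b$ has probability at most $C(s/\sqrt n)^le^{-cj^2}$. Applying \eqref{eq:small} to $\rho_L$ and $\Lambda_M$ yields
\[
\Pi_n^+(\mathcal B(s))\le Cs^Kw_n\sum_{j\geq1}j^Ke^{-cj^2}\le Cs^Kw_n .
\]
By Lemma~\ref{lem:mass}, $m(L,M)$ divided by the true likelihood is $\asymp_Pw_n$. The factors $u_n$ are common to all models and cancel, which gives the first claim in (a).

\textbf{Incompatible models.} If $M\not\supseteq M^*$, a fixed neighbourhood of $\phi^*$ has no prior mass. If $L$ is incompatible, the left side of \eqref{eq:eta} is bounded away from zero. So $\mathcal B(s)$ forces $|a|\ge c\sqrt n/s-C$, and its prior mass is at most $Ce^{-cn/s^2}$. In both cases Lemma~\ref{lem:mass}(ii) applies with $w_n$ equal to any negative power of $n$. This completes (a).

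\textbf{Parts (b) and (c).} Both $w_L$ and $w_M$ decrease in $k$. By (a), consistency therefore requires $L^*$ to be the only minimiser of $k$, which by Lemma~\ref{lem:comb} means (P) and (O). Assume these. In an equation with nonzero signal, every other compatible choice contributes a factor $O(n^{-1/2})$ in (a).

If $(\eta^*,\tau_N^*)=0$, then $L=\emptyset$ is compatible, so $L^*=\emptyset$ and $k(L^*)=k^*$. The next value $k^*+1$ is attained by $L=\{1\}$, by (O). If $\Lambda^*=0$, then $M^*=\emptyset$, and the two smallest arguments of $w_M$ are $l$ and $2l$. This proves (b).

For (c), Lemma~\ref{lem:mass} shows that the posterior of $\phi$ in the true model concentrates on $\mathcal B(s_n)$. In that model $\Delta_{V,G}\tau_G=\eta_V$. The matrix $\Delta_{V,G}$ has full column rank near $\phi^*$, because $d(L^*)=|G|$. So $\tau$ is a locally Lipschitz function of $\phi$. \qed

\subsection{Proof of Proposition~\ref{prop}}\label{sec:gauss}

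From here on all variables are Gaussian, and $y,X,W,H,e$ denote the stacked arrays. Write $g=g_L$, $h=g_M$ and $\kappa=h/(1+h)$. Let $P_M$ and $R_L$ project onto the columns of $W_M$ and $U_L$, and let $P$ and $R$ be the projections for the full models.

\subsubsection{The joint marginal likelihood}

Put $S_M=X\T(I-\kappa P_M)X$. By conjugacy, given $(a,\sigma,\Omega)$,
\[
p(X\mid M,\Omega)\propto(1+h)^{-l(1+|M|)/2}|\Omega|^{-n/2}e^{-\tr(\Omega^{-1}S_M)/2},\qquad
W_M\Lambda_Ma\mid X\sim N(\kappa P_MXa,\ \kappa\,a\T\Omega a\,P_M).
\]
Since $y=U_L\rho_L+(X-W_M\Lambda_M)a+e$, integrating out both sets of coefficients gives
\[
y\mid X\sim N\big((I-\kappa P_M)Xa,\ \sigma\Psi\big),\qquad \Psi=I+gR_L+tP_M,\qquad t=\kappa\,a\T\Omega a/\sigma .
\]
The matrix $\Psi$ is the identity on the null space of $R$. Define
\[
s=y\T(I-R)y,\qquad v=Ry-(I-\kappa P_M)Xa,\qquad \mathcal Q(a)=v\T\Psi^{-1}v .
\]
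Then, with a factor $K_n$ common to all models,
\begin{align}
m(L,M)&=K_n(1+g)^{-|L|/2}(1+h)^{-l|M|/2}\,\mathcal I(L,M),\qquad \mathcal I(L,M)=\int B_MJ\,\varpi\,d\sigma\,d\Omega,\label{eq:exact}\\
B_M&\propto\sigma^{-n/2}e^{-s/(2\sigma)}|\Omega|^{-n/2}e^{-\tr(\Omega^{-1}S_M)/2},\qquad
J=\E_a\left[\left(\frac{\det\Psi}{\det(I+gR_L)}\right)^{-1/2}e^{-\mathcal Q(a)/(2\sigma)}\right].\notag
\end{align}
Here $\E_a$ is the prior expectation given $(\sigma,\Omega)$. The constant in $B_M$ is the same for all $M$ and makes $B_{M^*}$ a probability density. The determinant ratio lies in $[1,(1+t)^{p+1}]$, so $J\le1$.

Suppose that $h\to\infty$ or $\Lambda^*=0$. Then $s/n\to\sigma^*$ and $S_M/n\to\Omega_M$. The matrix $\Omega_M-\Omega^*$ is positive semidefinite, and it is zero exactly when $M\supseteq M^*$. The function $B_M$ equals $(|S_{M^*}|/|S_M|)^{(n-l-1)/2}$ times a product of inverse Gamma and inverse Wishart densities. That product concentrates at $(\sigma^*,\Omega_M)$, is bounded by a power of $n$, and is at most $e^{-cn}$ outside any fixed neighbourhood of this point. As $\varpi$ is proper,
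\begin{equation}\label{eq:underM}
\mathcal I(L,M)\le e^{-cn}\qquad\text{if }M\not\supseteq M^* .
\end{equation}

Now let $M\supseteq M^*$, and let $\mathcal N$ be a small compact neighbourhood of $(\sigma^*,\Omega^*)$. Since $S_{M^*}-S_M=\kappa H\T(P_M-P_{M^*})H=O_P(1)$, we obtain
\begin{equation}\label{eq:local}
\mathcal I(L,M)=e^{O_P(1)}\int_{\mathcal N}B_{M^*}J\,d\sigma\,d\Omega+O(e^{-cn}),\qquad \int_{\mathcal N}B_{M^*}\to1 .
\end{equation}
In particular, $\mathcal I(L,M)=O_P(1)$. All bounds below are uniform on $\mathcal N$.

\subsubsection{Bounds on the quadratic form}

For $M\supseteq M^*$, substituting $y=W\eta^*+Hb^*+e$ gives $v=\bar v(a)+Re+\kappa P_MHa$, where
\begin{equation}\label{eq:v}
\bar v(a)=W\{\eta^*-\Lambda^*(b^*-\kappa a)\}+X(b^*-a)=W\{\eta^*-(1-\kappa)\Lambda^*a\}+H(b^*-a).
\end{equation}
Both $\|Re\|$ and $\|PH\|$ are $O_P(1)$. We have $\Psi^{-1}\succeq(I-R_L)/(1+t)$, and $Z_V\T(I-R_L)Z_V/n$ has a positive definite limit. So the first form in \eqref{eq:v} gives, uniformly in $a$,
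\begin{equation}\label{eq:fit}
\mathcal Q(a)\ge cn\frac{|\eta_V^*-D_V(b^*-\kappa a)|^2}{1+|a|^2}-O_P(1).
\end{equation}

Now let $g,h\to\infty$, and put
\[
f_0=\E\{(W_1\eta^*)^2\}/\sigma^*,\qquad f(a)=f_0+(b^*-a)\T\Omega^*(b^*-a)/\sigma^*,
\]
where $W_1$ is the first row of $W$. By the second form in \eqref{eq:v}, both $\|\bar v\|^2/(n\sigma^*)$ and $\|v\|^2/(n\sigma^*)$ tend to $f(a)$, uniformly on compact sets. Also $\|v\|^2\ge\|(I-P)v\|^2\ge cn|a|^2$ for large $|a|$, and $\mathcal Q\ge\|v\|^2/(1+g+t)$. Thus, for any $A'$ and $\varepsilon>0$, taking first $A$ large and then $\mathcal N$ small gives
\begin{equation}\label{eq:energy}
\mathcal Q(a)/\sigma\ge A'n/g\quad\text{if }|a|\ge A-1,\qquad
\mathcal Q(a)/\sigma\ge\{f(a)-\varepsilon\}n/g\quad\text{if }|a|\le A .
\end{equation}

Finally, for any affine subspace $\mathcal T$ of codimension $d$ and any $x\ge1$,
\begin{equation}\label{eq:shell}
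\E_a\exp\{-cx\dist(a,\mathcal T)^2/(1+|a|^2)\}\le Cx^{-d/2}.
\end{equation}
Indeed, the shell $j-1\le|a|<j$ contributes at most $Ce^{-cj^2}j^{l-d}(j/\sqrt x)^d$.

\subsubsection{Compatible models}

Let $\mathcal T=\{a:b^*-\kappa a\in T(L)\}$, which has codimension $d=d(L)$. Write $\bar a$ for the projection of $a$ on $\mathcal T$ and $\delta=|a-\bar a|$. The numerator in \eqref{eq:fit} has order $\delta^2$.

Consider first the region $|\bar a|\le A$, $\delta\le1$, on which $t$ is bounded. The vector $x=\bar v(\bar a)$ lies in the column space of $U_L$ and has norm $O(\sqrt n)$. The remainder $z=v-x$ satisfies
\[
\|z\|\le C\sqrt n\,\delta+O_P(1),\qquad\|(I-R_L)z\|\ge c\sqrt n\,\delta-O_P(1).
\]
From $\Psi x=(1+g)x+tP_Mx$ we get $(1+g)\Psi^{-1}x=x-t\Psi^{-1}P_Mx$. Hence
\[
\|\Psi^{-1}x\|=O(\sqrt n/g),\qquad x\T\Psi^{-1}x=\|x\|^2/(1+g)+O(n/g^2).
\]
Moreover, $z\T\Psi^{-1}z$ lies between $\|(I-R_L)z\|^2/(1+t)$ and $\|z\|^2$. For any fixed $c'>0$, the cross term is at most $c'n\delta^2+O_P(1+n/g^2)$ in absolute value. Therefore
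\[
cn\delta^2-O_P(1+n/g^2)\le\mathcal Q(a)-\frac{\|\bar v(\bar a)\|^2}{1+g}\le Cn\delta^2+O_P(1+n/g^2).
\]
Integrating in the $d$ directions normal to $\mathcal T$ shows that this region contributes
\begin{equation}\label{eq:box}
e^{O_P(1+n/g^2)}\,n^{-d/2}\,Y(\sigma),\qquad
Y(\sigma)=\int_{\bar a\in\mathcal T,\,|\bar a|\le A}\exp\left\{-\frac{\|\bar v(\bar a)\|^2}{2\sigma(1+g)}\right\}d\bar a,
\end{equation}
to $J$. If $\mathcal T$ is a point, the integral means evaluation at that point.

The subspace $\mathcal T$ converges to $b^*-T(L)$, on which the minimum of $f$ is $f_0+\lambda(L)$. Bound $Y$ above by the supremum of its integrand times the volume, and below by the integral over a small ball around the minimiser. For $0<\varepsilon<1$, large $A$ and small $\mathcal N$, this gives
\begin{equation}\label{eq:Y}
\big|2\log Y(\sigma)+\{f_0+\lambda(L)\}n/g\big|\le\varepsilon n/g+C .
\end{equation}

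Outside the region, either $|a|\ge A-1$, or $|a|<A-1$ and $\delta>1$. In both cases $\mathcal Q/\sigma\ge2\{f_0+\lambda(L)+1\}n/g$. This follows from \eqref{eq:energy} in the first case, and from \eqref{eq:fit} and $g\to\infty$ in the second. Average this bound with \eqref{eq:fit} and apply \eqref{eq:shell}. The contribution to $J$ is at most
\[
O_P(1)\,n^{-d/2}\exp\big[-\{f_0+\lambda(L)+1\}n/(2g)\big]=O_P(1)\,n^{-d/2}Y(\sigma).
\]
So \eqref{eq:box} describes all of $J$. The term $O(e^{-cn})$ in \eqref{eq:local} is negligible, because $n/g=o(n)$. Since also $n/g^2=o(n/g)$, we obtain, for every $\varepsilon>0$,
\begin{equation}\label{eq:I}
\big|2\log\mathcal I(L,M)+d(L)\log n+\{f_0+\lambda(L)\}n/g\big|\le\varepsilon n/g+O_P(1).
\end{equation}
Together with \eqref{eq:exact}, this is the stated expansion. The function $Y$ does not depend on $M$. So if $g\ge\sqrt n$, \eqref{eq:local} and \eqref{eq:box} give $\mathcal I(L,M)\asymp_P\mathcal I(L,M^*)$, which is the last claim. \qed

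\subsection{Proof of Theorem~\ref{th:2}}\label{sec:proof2}

\subsubsection{Sufficiency}

Assume (G1), (G2) and (G3). Then $\log g$ and $\log h$ are $o(n)$, and \eqref{eq:I} gives $\mathcal I(L^*,M^*)\ge n^{-l}$. Any model with $\mathcal I\le e^{-cn}$ is therefore negligible. By \eqref{eq:underM}, we may assume $M\supseteq M^*$.

\textbf{Incompatible $L$.} The numerator in \eqref{eq:fit} is bounded away from zero. Splitting at $|a|=n^{1/4}$ and using the Gaussian tail of $a$ gives $\mathcal I(L,M)\le e^{-c\sqrt n}$. For $l\ge2$, (G3) now shows that the model is negligible.

Let $l=1$. If $D_V\ne0$, the numerator in \eqref{eq:fit} is at least $c(1+a^2)$, so $\mathcal I\le e^{-cn}$. If $D_V=0$, put $V_0=V\cap L^*$. This set is disjoint from $M^*$, and $\eta_j^*=\beta_j^*\ne0$ on it. There are two cases.
\begin{itemize}
\item Some $j\in V_0$ is not in $M$. Then $\Psi$ is the identity on the orthogonal complement of $X$ and the columns of $W$ other than $Z_j$. By \eqref{eq:v}, the projection of $v$ on this space has norm at least $c\sqrt n$ for all $a$. So $\mathcal I\le e^{-cn}$.
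\item $V_0\subseteq M$. Then $|L^*|-|L|\le|V_0|\le|M|-|M^*|$. The ratio $m(L,M)/m(L^*,M^*)$ is at most $n\{(1+g)/(1+h)\}^{|V_0|/2}e^{-c\sqrt n}$, which tends to zero by (G3).
\end{itemize}

\textbf{Compatible $L$.} We use Proposition~\ref{prop}. If $L=L^*$ and $M\ne M^*$, its right side is at least $l\log h+O_P(1)$, which diverges. Let $L\ne L^*$ and $j=|L|-|L^*|$. Under (P) and (O), Lemma~\ref{lem:comb} gives $j\ge1$ and $d(L^*)-d(L)\le j-1$. Since $n/g=o(\log n)$, the right side is at least
\[
j\log g-(j-1)\log n-o_P(\log n)\ge\{1-o_P(1)\}\log n .
\]
This proves sufficiency in (a). Under (P) alone, $j\ge1$ and $d(L^*)-d(L)\le j$. If $g/n\to\infty$, the right side is at least $\log(g/n)+O_P(1)$, which proves sufficiency in (b).

For the last claim in (b), let $g/n\to\infty$ and suppose that (P) fails. If $d(L^*)<\rank D$, removing an index as in Section~\ref{sec:comb} gives a compatible $L$ with $|L|=|L^*|-1$ and $d(L)=d(L^*)+1$. Otherwise, some compatible $L\ne L^*$ has $|L|\le|L^*|$ and $d(L)\le d(L^*)$. In both cases Proposition~\ref{prop} gives $m(L^*,M^*)/m(L,M^*)=O_P(1)$, so consistency fails.

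\subsubsection{Necessity}

In the examples below, $a^*=0$, $\sigma^*=1$, $\Omega^*=I$, and all coefficients not mentioned are zero. Let $u=(1,0,\dots,0)$ be a row of length $l$. The first four examples satisfy (P) and (O). When a condition fails, we work along a subsequence on which it fails.

\textbf{Both $g$ and $h$ must diverge.} Let all coefficients vanish, so that $v=-Xa+z$ with $z=Re+\kappa P_MHa$. As $\Psi\succeq I+tP_M$ and $t\ge c\kappa|a|^2$, we have $z\T\Psi^{-1}z=O_P(1)$ uniformly in $a$. Also
\[
\frac{cn|a|^2}{(1+g)(1+|a|^2)}\le(Xa)\T\Psi^{-1}Xa\le\frac{Cn|a|^2}{1+g}.
\]
Use \eqref{eq:shell} and $J\le1$ for an upper bound, and the ball of radius $\{1+n/(1+g)\}^{-1/2}$ for a lower bound. This gives $\mathcal I(L,M)\asymp_P\{1+n/(1+g)\}^{-l/2}$ for every model. By \eqref{eq:exact}, the odds of $(\{1\},\emptyset)$ and $(\emptyset,\{1\})$ against the truth have orders $(1+g)^{-1/2}$ and $(1+h)^{-l/2}$. So $g,h\to\infty$, which we assume from now on.

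\textbf{Condition (G2).} Suppose that $\log h\ge c_0n$. Take $\Delta_1^*=\Delta_2^*=\varepsilon u$ and consider the model $(\emptyset,\emptyset)$. The mass of $B_\emptyset$ is at least $e^{-C\varepsilon^2n}$, with $C$ independent of $\varepsilon$. On $|a|\le n^{-1/2}$ we have $\mathcal Q\le\|v\|^2=O_P(1)$. Hence $\mathcal I(\emptyset,\emptyset)\ge n^{-l}e^{-C\varepsilon^2n}$. This model gains the factor $(1+h)^l$ in \eqref{eq:exact}, while $\mathcal I(L^*,M^*)=O_P(1)$. For small $\varepsilon$ its odds against the truth diverge.

\textbf{Condition (G1).} Suppose that $n/g\ge c_0\log n$. Take $\Delta_1^*=\Delta_2^*=u$ and $\tau^*=\tau_1u\T$. Then $d(L^*)=1$ and $\lambda(L^*)=\tau_1^2$, whereas $L=\{1,2\}$ has $d(L)=\lambda(L)=0$. As $g\le n$ eventually, Proposition~\ref{prop} gives
\[
2\log\frac{m(L^*,M^*)}{m(L,M^*)}\le\log n-(\tau_1^2-1)\,n/g+O_P(1).
\]
This tends to $-\infty$ if $\tau_1^2>1+1/c_0$.

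\textbf{Condition (G3).} Suppose that $\log g\ge c_0\sqrt n$ if $l\ge2$, or that $\log(g/h)\ge c_0\sqrt n$ if $l=1$. Take $\beta_3^*=\varepsilon$, so that $L^*=\{3\}$, and let $L=\emptyset$. If $l\ge2$, take $\Delta_1^*=\Delta_2^*=\Delta_3^*=u$ and $M=M^*$. If $l=1$, take $\Delta^*=0$ and $M=\{3\}$. Restrict $a$ to
\[
\varepsilon^{1/2}n^{1/4}\le a_l\le\varepsilon^{1/2}n^{1/4}+1,\qquad|a_i|\le n^{-1/2}\quad(i<l).
\]
This set has prior probability at least $e^{-C\varepsilon\sqrt n}$. On it, $t\ge c\varepsilon\sqrt n$ and $\|P_MXa\|=O_P(1)(1+|a|)$. Write
\[
v=Re-Xa+(\varepsilon Z_3+\kappa P_MXa).
\]
The second term lies in the column space of $U_L$ and the third in that of $W_M$. Hence
\[
\mathcal Q(a)\le3\|Re\|^2+3\|Xa\|^2/g+3\|\varepsilon Z_3+\kappa P_MXa\|^2/t\le C\varepsilon\sqrt n+O_P(1).
\]
The determinant ratio in $J$ is at most a power of $n$. So $\mathcal I(L,M)\ge e^{-C\varepsilon\sqrt n}$, with $C$ independent of $\varepsilon$. In \eqref{eq:exact} this model gains $(1+g)^{1/2}$ if $l\ge2$, and $\{(1+g)/(1+h)\}^{1/2}$ if $l=1$. For small $\varepsilon$ its odds against the truth diverge. This completes (a).

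\textbf{The condition $g/n\to\infty$ in (b).} Suppose that $g=O(n)$. Take $\Delta_1^*=u$ and $\tau^*=u\T$, which satisfies (P). For $L=\{1\}$, Proposition~\ref{prop} gives
\[
2\log\frac{m(L^*,M^*)}{m(L,M^*)}\le\log(g/n)-n/(2g)+O_P(1)\le O_P(1),
\]
so consistency fails. The necessity of (G2) and (G3) follows from (a).

\subsubsection{Collapse of the treatment effect}

Under the assumptions of (c), both $\log n$ and $\log g$ are $o(n/g)$. The full outcome model has $\lambda=0$. So \eqref{eq:exact} and \eqref{eq:I} give, for every $\varepsilon'>0$,
\begin{equation}\label{eq:total}
\sum_{L,M}m(L,M)\ge K_n(1+h)^{-l|M^*|/2}\exp\{-(f_0+\varepsilon')n/(2g)\}.
\end{equation}
Models with $M\not\supseteq M^*$ are negligible by \eqref{eq:underM} and (G2). For the others, \eqref{eq:energy} shows that the part of $\mathcal I(L,M)$ arising from $|a-b^*|>\varepsilon$ is at most
\[
O_P(1)\exp\{-(f_0+c\varepsilon^2)n/(2g)\}+e^{-cn}.
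\]
Taking $\varepsilon'<c\varepsilon^2$ shows that the posterior of $a$ concentrates at $b^*$.

It remains to treat $b=a+\tau$, the coefficient of $X$ in the regression of $y$ on $[W:X]$. If $|b-b^*|>\varepsilon$, the residual sum of squares is at least $s+cn$. The likelihood is then at most $e^{-cn}$ times its unrestricted maximum. On the other hand, $S_{M^*}/n\to\Omega^*$ and $\log(gh)=o(n)$, so the right side of \eqref{eq:total} equals that maximum times $e^{o_P(n)}$. As the priors are proper, the posterior of $b$ also concentrates at $b^*$. Hence the posterior of $\tau=b-a$ concentrates at zero. \qed

\end{document}
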